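\documentclass[a4paper,USenglish]{lipics-v2021}
\nolinenumbers

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Del}{\mathsf{B}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Polymorphic Automorphisms of $E_n$-Algebras and Iterated Loop Spaces}
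\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Polymorphic Automorphisms of $E_n$-Algebras and Iterated Loop Spaces}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\keywords{isotropy group, inner automorphism, Picard group, little cubes operad, loop space}

\begin{document}

\maketitle

\begin{abstract}
The isotropy group of a monoid or a monoidal category is its Picard group of invertible objects, whereas that of a commutative monoid is trivial. We determine the isotropy at all the intermediate levels of commutativity, that is, for algebras over the little $n$-cubes operad $E_n$ with $2\le n<\infty$. In any $\infty$-topos, the isotropy group of an $E_n$-algebra $A$ is the product of the center of the category with the global sections of the $(n-1)$-fold delooping of the Picard group $A^\times$. For spaces this gives $\Omega\Aut(E_n)\times\Del^{n-1}A^\times$. We also extend Bergman's characterization of inner automorphisms from groups to all iterated loop spaces: the coherently natural self-maps of $(n-1)$-connected pointed spaces under $X$ are exactly the loops in $X$ and the constant map.
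\end{abstract}

\section{Introduction}

Conjugation by an element $g$ of a group $G$ is given by a term, $t(x)=gxg^{-1}$, and this term keeps its meaning when $g$ is transported along a homomorphism $G\to H$. In this sense conjugation is \emph{polymorphic}. Bergman~\cite{Bergman} proved the converse: a family of automorphisms of the groups $H$, natural in the homomorphism $G\to H$, is conjugation by a unique element of $G$. If endomorphisms are allowed, the only further family is the constant one. The statement suggests a definition for an object $A$ of any category $\A$, namely its \emph{(covariant) isotropy group}
\[ \Z(A):=\Aut(\pi_A:A/\A\to\A). \]
The elements of this group are called \emph{extended inner automorphisms} of $A$.

Hofstra, Parker and Scott described these groups syntactically, first for algebraic theories~\cite{HPS18} and then for quasi-equational ones~\cite{HPS21}. They found that the isotropy group of a monoid, or of a strict monoidal category, is its \emph{Picard group} of invertible elements or objects. Hofstra and Karvonen~\cite{HK} obtained the Picard $2$-group for non-strict monoidal categories, and Parker treated toposes~\cite{ParkerTopos} and presheaves of groups~\cite{ParkerGroups}. For commutative monoids, on the other hand, isotropy is trivial~\cite{HPS18}.

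The questions that close~\cite{HPS21} ask about isotropy for tensor products of theories, in higher dimensions, and for sheaves and diagrams. These questions meet in one family of examples. The tensor square of the theory of monoids is the theory of commutative monoids, and nothing changes after that. If equations are replaced by coherent homotopies, however, the tensor powers are all different: the $n$-th one is the little $n$-cubes operad $E_n$~\cite[Theorem 5.1.2.2]{HA}. Its algebras include braided monoidal groupoids (for $n=2$) and $n$-fold loop spaces. What is an inner automorphism of such a structure? Conjugation by an invertible element is now homotopic to the identity, so one might expect that there are none.

Our first main result (Theorem~\ref{thm:main}) says that the Picard group survives in full, shifted up by $n-1$ dimensions. For an $E_n$-algebra $A$ in any $\infty$-topos, with $n\geq 2$, there is an equivalence of $\infty$-groups
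\begin{equation}\label{eq:intro}
\Z(A)\simeq \Z(1)\times\Gamma(\Del^{n-1}A^\times).
\end{equation}
Here $A^\times$ is the group of invertible elements, $\Del$ is delooping, $\Gamma$ denotes global sections, and $\Z(1)$ is the automorphism group of the identity functor, which we also compute. For algebras in spaces the formula becomes
\[ \Z(A)\simeq \Omega\Aut(E_n)\times \Del^{n-1}A^\times . \]
The first factor is non-trivial for every $n\geq 2$. For a braided monoidal groupoid the isotropy is $\mathbb{Z}\times\Del\,\Pic(A)$. For a sheaf of commutative monoids the second factor of~\eqref{eq:intro} contributes the cohomology groups $H^i(A^\times)$, $i<n$.

Our second main result (Theorem~\ref{thm:loops}) is Bergman's theorem for $n$-fold loop spaces, or equivalently for pointed $(n-1)$-connected spaces $X$. In that category
\[ \End(\pi_X)\simeq \Omega X\sqcup\{0\}. \]
Thus every polymorphic automorphism comes from moving the base point along a loop of $X$, in an essentially unique way, and the contribution of $\Aut(E_n)$ disappears. This does not follow formally from the first result, since there are fewer algebras on which to test naturality.

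The earlier computations analyse words in an indeterminate. This is not practical here, since the words in a free $E_n$-algebra form configuration spaces. Instead we study the kernel $A\flat B$ of the projection $A+B\to A$, a construction from the theory of semidirect products~\cite{BJ}. We show that it is a sum of copies of $B$ indexed by $\Del^{n-1}A^\times$, and then classify the natural maps from $B$ into such a sum. For $E_n$-algebras the classification comes down to the contractibility of one category. For loop spaces it uses Goodwillie calculus and the Eilenberg--Moore theorem.

The closest earlier work in homotopy theory is that of Dwyer and Szymik~\cite{DS} on homotopy coherent centers, which correspond to the case $A=1$. They prove that the center is discrete for every ordinary algebraic theory, and find $\{0,1\}$ for $A_\infty$-spaces and for single loop spaces. For $n\geq2$ the theories in question are not ordinary ones. The value $\Omega\Aut(E_n)$ for the center of $E_n$-spaces is what the correspondence between operads and analytic monads~\cite{GHK} leads one to expect, and we claim little novelty for it. Our contributions are the dependence on $A$ and the theorem on loop spaces.

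\section{$E_n$-algebras}\label{sec:prelim}

We use the language of $\infty$-categories~\cite{HTT,HA}. All limits, colimits and fibers are homotopy invariant, and $\Spc$ is the $\infty$-category of spaces. Spaces of natural transformations are formed in a larger universe when necessary.

\begin{definition}
{\em For an object $A$ of an $\infty$-category $\A$, let $\E(A):=\Nat(\pi_A,\pi_A)$ be the monoid of endomorphisms of the projection $\pi_A:A/\A\to\A$. The \emph{isotropy group} $\Z(A)$ is the union of its invertible components. Both are functorial in $A$, by restriction.}
\end{definition}

The twisted arrow category $\Tw(\J)$ has the morphisms $u:i\to j$ of $\J$ as objects, and a morphism $u\to v$ is a factorization $v\simeq qup$. The functor $\Tw$ preserves pullbacks, and $\Tw(\J)$ has the weak homotopy type of $\J$. We use three standard facts.
\begin{description}
\item[(N1)] For functors $f,g$ on $\J$ we have $\Nat(f,g)\simeq\lim_{(u:i\to j)\in\Tw(\J)}\Map(fi,gj)$~\cite[Proposition 5.1]{GHN}.
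\item[(N2)] If $\J$ has a terminal object $1$, then $\Nat(f,\mathsf{const}_Y)\simeq\Map(f(1),Y)$.
\item[(N3)] If $L$ is left adjoint to $R$, then the unit induces $\Nat(R,h)\simeq\Nat(\Id,hL)$.
\end{description}

Fix an integer $n\geq 2$. The space $E_n(k)$ is equivalent to the space of ordered configurations of $k$ points in $\mathbb{R}^n$, so $E_n(0)$ and $E_n(1)$ are contractible. The category of operators $E_n^\otimes$ lies over the category $\Fin_*$ of finite pointed sets and has the same objects $\la k\ra=\{*,1,\dots,k\}$. For a morphism $u:\la k\ra\to\la l\ra$ of $E_n^\otimes$, we write $O_u$ for the space of all morphisms with the same underlying pointed map. Thus $O_u\simeq\prod_{j=1}^l E_n(u^{-1}(j))$. We write $\Aut(E_n)$ for the automorphism group of the $\infty$-operad.

Let $\X$ be an $\infty$-topos, with global sections $\Gamma=\Map(1,-)$, and write $\underline{Y}\in\X$ for the constant object on a space $Y$. The category $\A=\Alg_n(\X)$ of $E_n$-algebras is the full subcategory of $\Fun(E_n^\otimes,\X)$ on the functors $B$ whose Segal maps $B\la k\ra\to B\la1\ra^k$ are equivalences~\cite[Proposition 2.4.2.5]{HA}. It is presentable, and its limits and sifted colimits are computed in $\X$. The free algebra on $S\in\X$ is
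\begin{equation}\label{eq:free}
F(S)\simeq\coprod_{m\geq0}\big(\underline{E_n(m)}\times S^m\big)_{h\Sigma_m};
\end{equation}
see~\cite[\S\S3.1.3, 3.2]{HA}. In particular the terminal algebra $1$ is also initial. The evaluation functor $e_k:B\mapsto B\la k\ra$ has the left adjoint $F_k(S)=F(S+\cdots+S)$, with $k$ summands.

For $K\in\X$, the \emph{copower} $K\otimes-:\A\to\A$ is the left adjoint of $C\mapsto C^K$. From $e_k(C^K)\simeq(e_kC)^K$ we get
\begin{equation}\label{eq:copower}
K\otimes F_k(S)\simeq F_k(K\times S),
\end{equation}
naturally in $k$, $K$ and $S$. If $\X$ is presented as a left exact localization of a presheaf category, then free algebras, coproducts and copowers are obtained by performing the construction objectwise in $\Spc$ and sheafifying.

The \emph{Picard group} $A^\times$ of an algebra in $\Spc$ is the union of its invertible components, and $A$ is \emph{grouplike} if $A^\times=A$. For a general $\X$ we form $A^\times$ objectwise. To deloop algebras that are not grouplike, we use the $\infty$-category $\Cat_n$ of $(\infty,n)$-categories, which contains $\Spc$ as a full subcategory.

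\begin{theorem}[Gepner--Haugseng {\cite[\S6.3]{GH}}]\label{thm:GH}
There is an adjunction $\Del^n:\Alg_n(\Spc)\rightleftarrows(\Cat_n)_*:\Omega^n$ with fully faithful left adjoint $\Del^n$. Here $\Omega^n(\mathcal{C},x)$ is the algebra of $n$-cells of $\mathcal{C}$ whose lower-dimensional faces are identities on $x$.
\end{theorem}

\noindent On grouplike algebras this is the classical equivalence with pointed $(n-1)$-connected spaces~\cite[Theorem 5.2.6.10]{HA}. For $A\in\Alg_n(\X)$ we obtain $\Del^nA^\times\in\X$ by delooping objectwise and sheafifying, and we put $\Del^{n-1}A^\times:=\Omega\Del^nA^\times$. We also need the following well-known form of descent.

\begin{lemma}\label{lem:descent}
For a space $X$, taking fibers gives an equivalence $\Cat_n/X\simeq\Fun(X,\Cat_n)$.
\end{lemma}
\begin{proof}
Use the model of complete $n$-fold Segal spaces~\cite{Haugseng}. Then $\Cat_n$ is a full subcategory of the category $\mathcal{P}$ of $n$-fold simplicial spaces, and $X$ is a constant object. The Segal, constancy and completeness conditions all express locality with respect to maps between objects of $\mathcal{P}$ with contractible realization. We have $\mathcal{P}/X\simeq\Fun(X,\mathcal{P})$. For $V\to X$ in $\mathcal{P}$ and $K$ with contractible realization, the fibers of $\Map(K,V)\to\Map(K,X)\simeq X$ are the spaces $\Map(K,V_x)$. Hence $V$ is local if and only if all its fibers are.
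\end{proof}

\section{Isotropy}\label{sec:isotropy}

We start with a reduction that applies to any $\infty$-category $\A$ with a zero object $1$, binary coproducts and fibers. Write $A\flat B$ for the fiber of the projection $A+B\to A$. Note that $\E(1)=\End(\Id_\A)$. The maps $1\to A\to 1$ induce homomorphisms
\[ s:\E(1)\to\E(A),\qquad r:\E(A)\to\E(1),\qquad rs\simeq\id. \]

\begin{lemma}\label{lem:flat}
Restricting $\alpha_{A+B}$ to $B$ gives equivalences $\E(A)\simeq\Nat(\Id,A+-)\simeq\Nat(\Id,A\flat-)$. Under them, $r$ is induced by the projection $A+B\to B$.
\end{lemma}
\begin{proof}
The functor $B\mapsto(A\to A+B)$ is left adjoint to $\pi_A$, so the first equivalence is (N3). The second holds because $\Nat(\Id,\mathsf{const}_A)\simeq\Map(1,A)$ is contractible, by (N2). The last claim is the naturality of $\alpha$ for the map $A+B\to B$ under $A$.
\end{proof}

Now let $\A=\Alg_n(\X)$. Unless otherwise indicated, $\lim_u$ denotes a limit over the objects $u:\la k\ra\to\la l\ra$ of $\Tw(E_n^\otimes)$.

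\begin{proposition}\label{prop:syntax}
For every functor $\Psi:\A\to\A$ we have $\Nat(\Id,\Psi)\simeq\lim_u\Nat(\Id_\X,e_l\Psi F_k)$.
\end{proposition}
\begin{proof}
The category $\Fun(\A,\A)$ is a full subcategory of $\Fun(E_n^\otimes,\Fun(\A,\X))$. So (N1) gives $\Nat(\Id,\Psi)\simeq\lim_u\Nat(e_k,e_l\Psi)$, and we apply (N3) to each term.
\end{proof}

\noindent For $\X=\Spc$ and $\Psi=A+-$ this reads $\E(A)\simeq\lim_uA\la x_1,\dots,x_k\ra^l$, where $A\la x_1,\dots,x_k\ra$ is $A$ with $k$ indeterminates adjoined. An extended inner endomorphism is therefore a term $t(x)$ together with coherent homotopies by which it commutes generically with the operations. This is the analogue of the syntactic characterization in~\cite{HPS21}.

We shall evaluate the limit for $\Psi=K\otimes-$. The \emph{weight} of $\alpha:\Id\to K\otimes-$ is the section
\[ 1\to F(1)\xrightarrow{\ \alpha\ }F(K)\to\underline{\N}, \]
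where the last map records the index $m$ in~\eqref{eq:free}. It counts the occurrences of the indeterminate. Let $\Lin(K)\subseteq\Nat(\Id,K\otimes-)$ be the union of the components of weight one, and put
\[ T:=\lim\nolimits_u\Gamma(\underline{O_u}). \]

\begin{proposition}\label{prop:lin}
There is an equivalence $\Lin(K)\simeq T\times\End(\Id_\X)\times\Gamma(K)$, natural in $K\in\X$. The last two coordinates of $\alpha$ are given by the natural map $S\to K\times S\subseteq F(K\times S)$ obtained by applying $\alpha$ to the generators of $F(S)$.
\end{proposition}
\begin{proof}
Put $M(k,l):=e_lF_k:\X\to\X$. By Proposition~\ref{prop:syntax} and~\eqref{eq:copower},
\begin{equation}\label{eq:end}
\Nat(\Id,K\otimes-)\simeq\lim\nolimits_u\Nat\big(\Id_\X,M(k,l)(K\times-)\big).
\end{equation}

\emph{Step 1: multilinear terms.} By~\eqref{eq:free}, the object $M(k,l)(S)=F(S+\cdots+S)^l$ is a coproduct indexed by the $k\times l$ matrices $m$ of natural numbers. The entry $m_{ij}$ counts the occurrences of the $i$-th copy of $S$ in the $j$-th component. Let $[u]$ be the matrix whose $(i,j)$ entry is $1$ if $u(i)=j$ and $0$ otherwise. Morphisms $p:\la k'\ra\to\la k\ra$ and $q:\la l\ra\to\la l'\ra$ carry the summand $m$ into the summand $[p]m[q]$. Hence the summands $M_u$ indexed by $[u]$ form a subdiagram of $u\mapsto M(k,l)$. We claim that
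\[ \Lin(K)\simeq\lim\nolimits_u\Nat\big(\Id_\X,M_u(K\times-)\big). \]
Both sides are unions of components of~\eqref{eq:end}. The component of $\alpha$ at $\id_{\la1\ra}$ is a natural map $S\to F(K\times S)$. By naturality for $S\to1$, it lands in the summand $K\times S$ exactly when $\alpha$ has weight one. In that case the component at $\id_{\la l\ra}$ lands in the summand of the identity matrix, since $\alpha$ is natural for the $l$ inclusions $F(S)\to F_l(S)$. The component at a general $u$ is the image of this one under the morphism $\id_{\la l\ra}\to u$ of $\Tw(E_n^\otimes)$. This proves the claim.

\emph{Step 2: the form of $M_u$.} Let $I(u):=\{i\mid u(i)\neq*\}$. This finite set is contravariant in $u$: a factorization $v\simeq qup$ induces the map $p:I(v)\to I(u)$. Formula~\eqref{eq:free} gives
\begin{equation}\label{eq:Mu}
M_u(S)\simeq\underline{O_u}\times S^{I(u)},
\end{equation}
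and we check that this is natural in $u$ as well as in $S$. It suffices to do so for $\X=\Spc$, as the general case follows by working objectwise and sheafifying.

The first projection is the map $M_u(S)\to M_u(1)$. Its target is naturally $O_u$, through the Yoneda map $\Map(\la k\ra,\la l\ra)\to e_lF_k(1)$. The second projection is induced by the map from $E_n$ to the commutative operad. For the commutative operad the corresponding functor $M_u$ is corepresented by the finite set $I(u)$. By the Yoneda lemma, the functors corepresented by finite sets form an ordinary category, so naturality can be checked on individual morphisms, with no further coherence. There it is clear, because the substitution belonging to $p$ gives the input $i'$ the label of the input $p(i')$.

\emph{Step 3: the limit.} By~\eqref{eq:Mu} and (N2),
\[ \Lin(K)\simeq T\times\Map\big(\operatorname{colim}I,\ \End(\Id_\X)\times\Gamma(K)\big), \]
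where the colimit is taken in $\Spc$ over $\Tw(E_n^\otimes)^{\mathrm{op}}$. It remains to show that this colimit is contractible. The coordinates can then be read off at the unique point of $I(\id_{\la1\ra})$, as stated.

Consider the ordinary category of pairs $(\la k\ra,i)$ with $1\leq i\leq k$, whose morphisms are the pointed maps preserving the chosen element. Let $\mathcal{D}$ be its pullback along $E_n^\otimes\to\Fin_*$. An object of $\Tw(\mathcal{D})$ is a pair $(u,i)$ with $i\in I(u)$, and a morphism $(u,i)\to(v,i')$ is a factorization $v\simeq qup$ with $p(i')=i$. Thus $\Tw(\mathcal{D})\to\Tw(E_n^\otimes)$ is the right fibration classified by $I$, and $\operatorname{colim}I$ has the weak homotopy type of $\mathcal{D}$. But $(\la1\ra,1)$ is initial in $\mathcal{D}$: the space of maps from it to $(\la l\ra,j)$ is $E_n(1)\times E_n(0)^{l-1}$, which is contractible.\footnote{This step is close in spirit to the description of maps from a unital operad to a cocartesian one in~\cite[Proposition 2.4.3.9]{HA}.}
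\end{proof}

The case $K=1$ determines the center. Say that $\X$ has \emph{constant shape} $\Lambda$ if $\Gamma(\underline{Y})\simeq\Map(\Lambda,Y)$ naturally in the space $Y$.

\begin{corollary}\label{cor:center}
As a space, $\Z(1)\simeq T\times\Aut(\Id_\X)$. If $\X$ has constant shape $\Lambda$, then $T\simeq\Map(\Lambda,\Omega\Aut(E_n))$. For $\X=\Spc$ we have $\Z(1)=\Lin(1)\simeq\Omega\Aut(E_n)$ as $\infty$-groups.
\end{corollary}
\begin{proof}
By naturality for $F(1)\to\underline{\N}$, an element $\alpha\in\E(1)$ acts on the algebra $\underline{\N}$ as multiplication by its weight. So an invertible $\alpha$ has weight one. If $\alpha\in\Lin(1)$ has coordinate $\varepsilon\in\End(\Id_\X)$, then by (N3) the underlying map of $\alpha_B$ is $\varepsilon_B$. Every $S\in\X$ is a summand of $F(S)$, so $\alpha$ is invertible if and only if $\varepsilon$ is. This proves the first claim.

By (N1), $\lim_uO_u$ is the space of endomorphisms of the identity of $E_n^\otimes$ over $\Fin_*$. These are all invertible, since the fibers of $E_n^\otimes\to\Fin_*$ are contractible. Hence $\lim_uO_u\simeq\Omega\Aut(E_n)$, which gives the second claim. Finally, $\End(\Id_\Spc)$ is contractible, and whiskering defines a homomorphism $\Omega\Aut(E_n)\to\Z(1)$. The $T$-coordinate of the image of $\theta$ is the family $(\theta_{\la l\ra}u)_u$, which is $\theta$ itself.
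\end{proof}

\section{$E_n$-algebras and the delooped Picard group}\label{sec:picard}

We now come to the first main result. Throughout this section $\A=\Alg_n(\X)$, and for a fixed algebra $A$ we write $X:=\Del^nA^\times$ and $G:=\Omega X=\Del^{n-1}A^\times$.

\begin{theorem}\label{thm:main}
Let $\X$ be an $\infty$-topos, let $2\leq n<\infty$, and let $A$ be an $E_n$-algebra in $\X$. There is an equivalence of $\infty$-groups, natural in $A$,
\[ \Z(1)\times\Gamma(\Del^{n-1}A^\times)\xrightarrow{\ \simeq\ }\Z(A). \]
\end{theorem}

\subsection{Conjugation and coproducts}

We first say what conjugation means. Suppose that $\X=\Spc$. A map $A\to C$ induces a pointed map $X\to\Del^nC$, so each point $x\in X$ gives an algebra
\[ C_x:=\Omega^n(\Del^nC,x). \]
This defines a functor $X\to\Alg_n(\Spc)$ whose value at the base point is $C$. Hence $G$ acts on $C$, naturally in the map $A\to C$.

For a general $\X$, apply this construction objectwise. The result is a presheaf of algebras on the category of elements of the objectwise delooping of $A^\times$. Its sheafification is an algebra $\widetilde{C}$ in $\X/X$, functorial in $A\to C$, whose pullback along the base point is $C$. Pulling $\widetilde{C}$ back along arbitrary sections of $X$ gives a map $\Gamma(X)\to\Fun(A/\A,\A)$ that sends the base point to $\pi_A$. On loop spaces we obtain a homomorphism
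\[ c:\Gamma(G)\to\Z(A). \]
Pulling $\widetilde{C}$ back to $G=1\times_X1$ gives an action map $G\otimes C\to C$, whose restriction along a section $g$ of $G$ is $c(g)_C$. Both constructions are natural in $A$. Taking $C=A+B$, we define
\[ \kappa_B:G\otimes B\to G\otimes(A+B)\to A+B. \]
Since $G\otimes1\simeq1$, naturality for $B\to1$ lifts $\kappa_B$ to a map $G\otimes B\to A\flat B$.

For groups, the kernel of $A*B\to A$ is the free product of the conjugates $aBa^{-1}$ with $a\in A$. The next result is the corresponding statement for $E_n$-algebras.

\begin{proposition}\label{prop:kernel}
The map $G\otimes B\to A\flat B$ is an equivalence. Its composite with the projection to $B$ is induced by $G\to1$.
\end{proposition}
\begin{proof}
The second claim is naturality for $A\to1$. For the first, sheafification preserves fibers, coproducts and copowers, so we may assume that $\X=\Spc$.

\emph{Step 1: reduction to grouplike $A$.} Let $\mathbb{I}$ be the monoid $\{0,1\}$ under multiplication. For an algebra $C$ over $\mathbb{I}$, let $C_1$ be its fiber over $1$. We claim that the natural map $C_1+C'_1\to(C+C')_1$ is an equivalence. Both sides preserve geometric realizations, and every algebra over $\mathbb{I}$ is a geometric realization of free ones. So we may take $C$ and $C'$ to be free. Then the claim holds because $F(S)_1\simeq F(S_1)$ for a space $S$ over $\mathbb{I}$, by~\eqref{eq:free}.

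As $n\geq2$, the monoid $\pi_0A$ is commutative, so a product in it is invertible only if both factors are. There is therefore a map of algebras $A\to\mathbb{I}$ with $A_1=A^\times$. Apply the claim to this map and to the constant map $B\to\mathbb{I}$ with value $1$. It shows that $A^\times+B$ is the preimage of $A^\times$ under $A+B\to A$. Hence $A^\times\flat B\simeq A\flat B$. Since $\kappa$ is natural in $A$, we may assume that $A$ is grouplike.

\emph{Step 2: descent.} Now $\Del^nA=X$ is a space. Put $Y:=\Del^nB$. As $\Del^n$ is a left adjoint,
\[ \Del^n(A+B)\simeq X\vee Y,\qquad\Del^n(G\otimes B)\simeq G\otimes Y, \]
where the coproduct and the copower on the right are formed in $(\Cat_n)_*$. By Lemma~\ref{lem:descent}, the category of retractions $X\to V\to X$ in $\Cat_n$ is equivalent to $\Fun(X,(\Cat_n)_*)$. The functor taking the fiber over the base point corresponds to evaluation at the base point. The left adjoint of the former sends $Y$ to $V=X\vee Y$. The left adjoint of the latter is left Kan extension, whose value at the base point is $G\otimes Y$. These left adjoints must agree. So the map from $G\otimes Y$ to the fiber of $X\vee Y\to X$, obtained from the inclusion of $Y$ and the action of $G$ on the fiber, is an equivalence.

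The functor $\Omega^n$ preserves fibers, and $\Omega^n\Del^n\simeq\Id$. Applying it, we find that the inclusion $B\to A\flat B$ and the action of $G$ on $A\flat B$ induce an equivalence $G\otimes B\simeq A\flat B$. Finally, the inclusions of the fibers $V_x\to V$ give a natural transformation $\Omega^nV_x\to(A+B)_x$ of functors of $x\in X$. So $A\flat B\to A+B$ is $G$-equivariant, and its composite with our equivalence is $\kappa_B$. A natural lift of $\kappa$ to $A\flat-$ is unique, because $\Nat(G\otimes-,\mathsf{const}_A)$ is contractible by (N2). Our equivalence is therefore the map in the statement.
\end{proof}

\subsection{Isotropy group}\label{subsec:iso}

Lemma~\ref{lem:flat} and Proposition~\ref{prop:kernel} give
\begin{equation}\label{eq:EA}
\E(A)\simeq\Nat(\Id,G\otimes-).
\end{equation}
Under this equivalence $r$ is induced by $G\to1$. By the definition of $\kappa$, the element $c(g)$ corresponds to the transformation $B\to G\otimes B$ induced by $g:1\to G$.

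The map $r$ preserves weights, so the preimage of $\Lin(1)$ is $\Lin(G)$. Proposition~\ref{prop:lin}, with its naturality in $K$, gives $\Lin(G)\simeq\Lin(1)\times\Gamma(G)$, in such a way that $r$ is the first projection and $c(g)=(\id,g)$. Thus $c$ identifies $\Gamma(G)$ with the fiber of $r$ over the identity.

Composition of functors $\Fun(\A,\A)\times\Fun(A/\A,\A)\to\Fun(A/\A,\A)$ induces a homomorphism $\Z(1)\times\Z(A)\to\Z(A)$ on automorphism groups. Combining it with $c$ gives a homomorphism
\[ \mu:\Z(1)\times\Gamma(G)\to\Z(A),\qquad(z,g)\mapsto s(z)\,c(g), \]
which is natural in $A$. It is a map over $\Z(1)$, and multiplication by $s(z)$ identifies the fiber of $r$ over the identity with the fiber over $z$. Hence $\mu$ is an equivalence onto $r^{-1}(\Z(1))\subseteq\E(A)$. This union of components contains $\Z(A)$, and it is contained in $\Z(A)$ because $\mu$ takes invertible values. Theorem~\ref{thm:main} is proved. \qed

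\section{Iterated loop spaces}\label{sec:loops}

We pass from $E_n$-algebras to $n$-fold loop spaces, which are the analogues of groups. They form the category $\Spc_n$ of pointed $(n-1)$-connected spaces. In this section $\E$ and $\Z$ refer to $\Spc_n$, whose zero object we still denote by $1$. For a map $f:X\to Y$, the family of pointed spaces $(Y,f(x))$ indexed by $x\in X$ defines a homomorphism $c:\Omega X\to\Z(X)$ as before.

\begin{theorem}\label{thm:loops}
Let $n\geq2$ and let $X$ be a pointed $(n-1)$-connected space. Then $c:\Omega X\to\Z(X)$ is an equivalence of $\infty$-groups. The complement of $\Z(X)$ in $\E(X)$ is contractible and contains the constant map. In particular, $\End(\Id_{\Spc_n})\simeq\{0,1\}$.
\end{theorem}

\noindent If $S^0$ belonged to $\Spc_n$, this would follow from the Yoneda lemma. The work lies in showing that highly connected spaces suffice to detect the value of certain functors at $S^0$. The resolution by joins that we use for this is Goodwillie's~\cite{Goo3}; see also Hopkins~\cite{Hopkins} and Eldred~\cite{Eldred}.

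\subsection{Spaces with two points}

Let $\Y_m$ be the category of triples $(Y,a,b)$, where $Y$ is an $(m-1)$-connected space and $a,b$ are points of $Y$. Put $\Y:=\Y_n$. The category $\Y_0$ contains all such triples, and $(S^0,0,1)$ is initial in it. Call a functor $H$ on $\Y_0$, with values in spaces or in spectra, \emph{determined} if
\[ H(S^0)\to\lim\nolimits_{\Y}H \]
is an equivalence. Determined functors are closed under limits and, in the case of spectra, under extensions. We write $*$ for the join.

\begin{lemma}\label{lem:excisive}
A $d$-excisive functor $H$ from spaces to spectra, regarded as a functor on $\Y_0$, is determined.
\end{lemma}
\begin{proof}
We show that each restriction map $\rho:\lim_{\Y_m}H\to\lim_{\Y_{m+1}}H$ is an equivalence. By excision, $H(Y)\simeq\lim_UH(Y*U)$, where $U$ runs over the non-empty subsets of $\{0,\dots,d\}$. The functor $-*U$ sends $\Y_m$ into $\Y_{m+1}$. Restriction along these functors gives
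\[ \tau:\lim_{\Y_{m+1}}H\to\lim_U\lim_{Y\in\Y_m}H(Y*U)\simeq\lim_{\Y_m}H. \]
On either $\Y_m$ or $\Y_{m+1}$, the natural map $Y\to Y*U$ makes restriction along $-*U$ homotopic to the map induced by $H(Y)\to H(Y*U)$, naturally in $U$. Hence $\tau\rho$ and $\rho\tau$ are both homotopic to the identity.
\end{proof}

In the next two lemmas, $Q(Y)$ denotes either $\Path(a,b)$ or $\Path(a,a)$. So $Q(S^0)$ is empty in the first case and a point in the second.

\begin{lemma}\label{lem:EM}
Let $i\geq0$, let $E$ be a bounded below spectrum with an action of $\Sigma_i$, and put $R(Z):=(E\wedge(Z^i)_+)_{h\Sigma_i}$. Then $Y\mapsto R(Q(Y))$ is determined.
\end{lemma}
\begin{proof}
Consider the cobar construction $Y^\bullet$. Its points in degree $m$ are the tuples $(y_1,\dots,y_m)$. We put $y_0=a$, and let $y_{m+1}$ be the other endpoint in the definition of $Q$. The coface $d^j$ repeats $y_j$, and the codegeneracies delete entries. This cosimplicial space is coaugmented by $Q(Y)$, naturally on $\Y_0$. The functor $Y\mapsto R(Y^m)$ is $mi$-excisive~\cite[\S3]{Goo2}. So $Y\mapsto\Tot R(Y^\bullet)$ is determined, by Lemma~\ref{lem:excisive}. It now suffices to prove that
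\begin{equation}\label{eq:EM}
R(Q(Y))\to\Tot R(Y^\bullet)
\end{equation}
is an equivalence for $Y\in\Y$ and for $Y=S^0$.

Let $Y\in\Y$. Then $(Y^\bullet)^i$ is the cobar construction of the simply connected space $Y^i$. The $m$-th layer of the $\Tot$ tower of $\Sigma^\infty_+(Y^\bullet)^i$ is $\Sigma^{-m}(\Sigma^\infty Y^i)^{\wedge m}$, which is $m$-connective. Hence the limit of the tower is bounded below and commutes with integral homology. By the Eilenberg--Moore theorem~\cite{EM} this limit is $\Sigma^\infty_+Q(Y)^i$. So the connectivity of $\Sigma^\infty_+Q(Y)^i\to\Tot_m$ tends to infinity with $m$. The functor $(E\wedge-)_{h\Sigma_i}$ commutes with the finite limit $\Tot_m$ and lowers connectivity by a bounded amount. Thus~\eqref{eq:EM} is an equivalence.

Let $Y=S^0$. Note that $R(Z)$ depends functorially on the pointed space $Z_+$. On the coaugmented cosimplicial pointed set $Q(S^0)_+\to(Y^\bullet)_+$, define
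\[ h(y_1,\dots,y_m):=\begin{cases}(y_2,\dots,y_m)&\text{if }y_1=a,\\ +&\text{otherwise.}\end{cases} \]
For $m=0$ this means that the empty tuple goes to the point of $Q(S^0)$ if there is one, and to $+$ otherwise. Then $hd^0=\id$ and $hd^{j+1}=d^jh$ for $j\geq0$. So the coaugmented cochain complex obtained by applying $\pi_*R$ is exact. The Bousfield--Kan spectral sequence of the cofiber of the coaugmentation therefore vanishes at $E_2$, and~\eqref{eq:EM} is an equivalence.
\end{proof}

To pass from spectra to spaces we use the Taylor tower $(P_k)$ of the identity functor of pointed spaces. We recall the facts we need. The functor $P_0$ is trivial, and $P_k$ is the fiber of a natural map $P_{k-1}\to\Omega^\infty\Sigma D_k$. Here $D_k(Z)=(\partial_k\wedge Z^{\wedge k})_{h\Sigma_k}$ for a finite spectrum $\partial_k$ with an action of $\Sigma_k$~\cite{Goo3,Johnson}. For connected $Z$ the limit of the tower is the Bousfield--Kan integral completion of $Z$~\cite{AK}. So $Z\simeq\lim_kP_k(Z)$ when $Z$ is connected and nilpotent.

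\begin{lemma}\label{lem:join}
For a connected nilpotent space $W$, the functor $Y\mapsto W*Q(Y)$ is determined. That is,
\[ W\xrightarrow{\ \simeq\ }\lim_{\Y}W*\Path(a,b)\qquad\text{and}\qquad\lim_{\Y}W*\Path(a,a)\simeq1. \]
\end{lemma}
\begin{proof}
Choose a base point of $W$. The space $W*Q(Y)$ is simply connected for $Y\in\Y$, and for $Y=S^0$ it is either $W$ or contractible. In all these cases it is the limit of its Taylor tower. It therefore suffices to show that each $D_k(W*Q(Y))$ is determined.

There is a cofiber sequence $W\to W*Q\to\Sigma W\wedge Q_+$, natural in the space $Q$. Filter $(W*Q)^{\wedge k}$ by the number $i$ of coordinates outside $W$. This gives a natural finite filtration of $D_k(W*Q)$ with subquotients
\[ \big(E_i\wedge(Q^i)_+\big)_{h\Sigma_i},\qquad E_i=(\partial_k\wedge W^{\wedge(k-i)})_{h\Sigma_{k-i}}\wedge(\Sigma W)^{\wedge i},\qquad0\leq i\leq k. \]
Each $E_i$ is bounded below, so Lemma~\ref{lem:EM} applies to every subquotient.
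\end{proof}

\subsection{Isotropy group}

The category $\Y$ is the category of elements of the forgetful functor $\Spc_n\to\Spc$, with $a$ as base point and $b$ as element. So for a functor $\Psi:\Spc_n\to\Spc_*$ with $\Psi(1)\simeq1$ we have
\begin{equation}\label{eq:elements}
\Nat(\Id,\Psi)\simeq\lim\nolimits_{\Y}\Psi(Y),\qquad\alpha\mapsto(\alpha_Y(b))_Y.
\end{equation}
Indeed, the limit is the space of unpointed natural transformations. Preserving base points is no further condition, since the space of natural points of $\Psi$ is $\Psi(1)\simeq1$.

\begin{lemma}\label{lem:Z1}
The space $\Z(1)$ is contractible.
\end{lemma}
\begin{proof}
Let $\alpha\in\Z(1)$, and take objects $(Y,a,b)$ and $(Y',a',b')$ of $\Y$. Form the wedge
\[ V:=(Y\times\{a'\})\cup(\{b\}\times Y')\to Y\times Y'. \]
With the points $(a,a')$ and $(b,b')$ it is an object of $\Y$, and both projections are morphisms of $\Y$. Pulling back the pushout that defines $V$ shows that its fiber over $(y,y')$ is $\Path(b,y)*\Path(a',y')$. By naturality, $\alpha_V(b,b')$ lies over $(\alpha_Yb,\alpha_{Y'}b')$. Moreover the pointed equivalence $\alpha_{Y'}$ identifies $\Path(a',b')$ with $\Path(a',\alpha_{Y'}b')$. We thus obtain a point of
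\[ \lim_{Y\in\Y}\ \lim_{Y'\in\Y}\ \Path(b,\alpha_Yb)*\Path(a',b'). \]
The space $\Path(b,\alpha_Yb)$ is equivalent to $\Omega Y$, so it is connected and nilpotent. By Lemma~\ref{lem:join}, the double limit is $\lim_\Y\Path(b,\alpha_Yb)$. By~\eqref{eq:elements}, this is the space of paths from the identity to $\alpha$ in $\Z(1)$. The construction is functorial in the point $\alpha$ of $\Z(1)$. It therefore gives a section of the based path fibration over $\Z(1)$, which makes $\Z(1)$ a retract of a contractible space.
\end{proof}

\begin{lemma}\label{lem:E1}
We have $\E(1)\simeq\{0,1\}$, the two points being the constant map and the identity.
\end{lemma}
\begin{proof}
Let $\alpha\in\E(1)$ have degree $d$ on $S^n$. A natural transformation commutes with suspension, so $\alpha$ has degree $d$ on $S^m$ for all $m\geq n$. It therefore acts on all homotopy groups as multiplication by $d$. On the Whitehead product $[\iota_1,\iota_2]\in\pi_{2n-1}(S^n\vee S^n)$ it also acts as $d^2$, by bilinearity. This element has infinite order, so $d\in\{0,1\}$. The elements of degree $1$ are exactly the invertible ones, and they form a contractible space by Lemma~\ref{lem:Z1}.

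By~\eqref{eq:elements}, $\E(1)$ is also the space of natural operations $\xi:Y\times Y\to Y$ on unpointed $(n-1)$-connected spaces. Naturality for maps $1\to Y$ shows that $\xi$ restricts to the identity on the diagonal. So on $\pi_n$ it is given by $(v,w)\mapsto(1-d)v+dw$. Exchanging the two arguments is thus a self-equivalence of $\E(1)$ that exchanges the degrees $0$ and $1$. Hence the part of degree $0$ is contractible too.
\end{proof}

We can now finish the proof. Put $G:=\Omega X$, which is connected and nilpotent. As in Step~2 of Proposition~\ref{prop:kernel}, the action of $G$ identifies the fiber of $X\vee Y\to X$ with $G_+\wedge Y$. This space lies in $\Spc_n$, so it is $X\flat Y$. By Lemma~\ref{lem:flat} and~\eqref{eq:elements},
\[ \E(X)\simeq\lim\nolimits_{\Y}G_+\wedge Y, \]
and $r:\E(X)\to\E(1)\simeq\{0,1\}$ is induced by the projection $G_+\wedge Y\to Y$.

The space $G_+\wedge Y$ is the pushout of $G\times Y\leftarrow G\times\{a\}\to\{a\}$. Its fiber over $y\in Y$ is therefore the join $G*\Path(a,y)$. So the fiber of $r$ over the identity is $\lim_\Y G*\Path(a,b)$, and $c$ is the canonical map from $G$ to this limit. The fiber of $r$ over the constant map is $\lim_\Y G*\Path(a,a)$. By Lemma~\ref{lem:join}, $c$ is an equivalence onto the first fiber and the second fiber is contractible. The first fiber consists of invertible elements, since $c$ takes invertible values, and the second contains none. Theorem~\ref{thm:loops} is proved. \qed

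\section{Further examples and applications}

\subsection{$E_n$-spaces}

Together, the two theorems classify all extended inner endomorphisms of an $E_n$-space.

\begin{corollary}\label{cor:spaces}
For $A\in\Alg_n(\Spc)$ there is an equivalence of $\infty$-groups $\Z(A)\simeq\Omega\Aut(E_n)\times\Del^{n-1}A^\times$, and $\E(A)\simeq\Z(A)\sqcup\{0\}$.
\end{corollary}
\begin{proof}
The first claim combines Theorem~\ref{thm:main} with Corollary~\ref{cor:center}. For the second, let $\alpha\in\E(A)$ have weight $d$ under~\eqref{eq:EA}. Then $r(\alpha)$ acts on the algebra $\mathbb{Z}$ as multiplication by $d$. Its restriction to grouplike algebras thus has degree $d$, and $d\in\{0,1\}$ by Lemma~\ref{lem:E1}. If $d=1$ then $r(\alpha)$ is invertible by Corollary~\ref{cor:center}, and so is $\alpha$ by Section~\ref{subsec:iso}. As in Step~1 of Proposition~\ref{prop:lin}, the part of weight $0$ in~\eqref{eq:end} is the limit of the summands indexed by the zero matrices. These summands are contractible.
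\end{proof}

The factor $\Omega\Aut(E_n)$ is never trivial. Indeed, $SO(n)$ acts on the operad, and the induced action on $E_n(2)\simeq S^{n-1}$ is the standard one. The generator of $\pi_1SO(n)$ remains non-zero among the self-equivalences of $S^{n-1}$, since the $J$-homomorphism sends it to $\eta$. So there are always polymorphic automorphisms that are not conjugations. By Lemma~\ref{lem:Z1}, they all become coherently trivial on grouplike algebras.

\subsection{Braided monoidal groupoids}

Braided monoidal groupoids, with braided strong monoidal functors and monoidal natural isomorphisms, form the full subcategory $\A'$ of $1$-truncated objects in $\Alg_2(\Spc)$~\cite[Example 5.1.2.4]{HA}. Let $\Pic(A)=\pi_0A^\times$ be the abelian group of isomorphism classes of invertible objects.

\begin{proposition}\label{prop:braided}
The isotropy $2$-group of a braided monoidal groupoid $A$, computed in $\A'$, is $\mathbb{Z}\times\Del\,\Pic(A)$.
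\end{proposition}
\begin{proof}
The truncation $\tau=\tau_{\leq1}$ preserves products and induces the reflection onto $\A'$. So the coproduct in $\A'$ is $\tau(A+B)$. Since $A$ is $1$-truncated, the fiber of $\tau(A+B)\to A$ is the truncation of $A\flat B$. By Lemma~\ref{lem:flat} and Proposition~\ref{prop:kernel}, we get $\E(A)\simeq\Nat(\Id_{\A'},\tau(G\otimes-))$ with $G=\Del A^\times$.

The proof of Proposition~\ref{prop:syntax}, with $1$-types in place of $\X$ and $\tau F_k$ in place of $F_k$, identifies this space with $\lim_u\tau(M(k,l)(G))$. Its part of weight one is
\[ \lim\nolimits_u\big(\tau O_u\times(\tau G)^{I(u)}\big)\simeq\Omega\Aut(E_2)\times\tau G, \]
by the proof of Proposition~\ref{prop:lin} and the asphericity of planar configuration spaces. The homomorphism $c$ factors through $\tau G=\Del\,\Pic(A)$, because $\Z(A)$ is $1$-truncated. The arguments of Corollary~\ref{cor:center} and Section~\ref{subsec:iso} now give $\Z(A)\simeq\Omega\Aut(E_2)\times\tau G$. Finally, $\Aut(E_2)\simeq O(2)$ by Horel's theorem~\cite{Horel}, so $\Omega\Aut(E_2)\simeq\mathbb{Z}$.
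\end{proof}

\noindent A generator of $\mathbb{Z}$ rotates the binary operation through a full turn. It is thus the identity functor, with the double braiding $\beta_{y,x}\beta_{x,y}$ as its monoidal structure.

The restriction to groupoids is essential.

\begin{example}\label{ex:karoubi}
Let $C$ be a braided monoidal category, and let $L$ be an invertible object of its idempotent completion. Given a braided functor $f:C\to D$ and an object $x$ of $D$, the double braiding on $x\otimes fL$ equals $\theta_x\otimes\id$ for a unique automorphism $\theta_x$ of $x$. These automorphisms are natural and monoidal in $x$, and are preserved by functors under $C$. So $\theta$ is a loop in the isotropy $2$-group of $C$.

Now consider $\mathbb{Z}/3$-graded complex vector spaces, with braiding $\omega^{ij}$ for a primitive cube root of unity $\omega$. Let $L$ be the line in degree $1$. Let $C$ be the full subcategory on the unit and the non-zero finite sums of copies of $R=1\oplus L\oplus L^{\otimes2}$. Then $\Pic(C)$ is trivial, but $\theta_R$ is not the identity. So the formula of Proposition~\ref{prop:braided} fails for $C$.
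\end{example}

\subsection{Sheaves and diagrams}

A sheaf of commutative monoids is an $E_n$-algebra for every $n$. Although its ordinary isotropy does not see its units, Theorem~\ref{thm:main} shows that its higher isotropy sees their cohomology.

\begin{corollary}
Let $A$ be a $0$-truncated commutative monoid in $\X$, regarded as an $E_n$-algebra. Then $\pi_i\Z(A)\cong\pi_i\Z(1)\times H^{n-1-i}(\X;A^\times)$ for all $i\geq0$.
\end{corollary}
\begin{proof}
The object $\Del^{n-1}A^\times$ is the Eilenberg--Mac\,Lane object $K(A^\times,n-1)$, whose sections compute sheaf cohomology~\cite[\S7.2.2]{HTT}.
\end{proof}

\noindent For example, take the multiplicative monoid of the structure sheaf in the \'etale $\infty$-topos of a scheme. For $n=2$, the group $\pi_0\Z(A)/\pi_0\Z(1)$ is the Picard group of the scheme. For $n=3$ it is $H^2_{\mathrm{\acute{e}t}}(\mathbb{G}_m)$, whose torsion subgroup is the cohomological Brauer group.

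\begin{corollary}
Let $A$ be a diagram of $E_n$-spaces indexed by a small $\infty$-category $\J$, with classifying space $|\J|$. Then, as a space,
\[ \Z(A)\simeq\Aut(\Id_\J)\times\Map(|\J|,\Omega\Aut(E_n))\times\lim\nolimits_\J\Del^{n-1}A^\times. \]
\end{corollary}
\begin{proof}
The $\infty$-topos $\X=\Fun(\J,\Spc)$ has constant shape $|\J|$, and $\Gamma=\lim_\J$. By the Yoneda lemma, $\Aut(\Id_\X)\simeq\Aut(\Id_\J)$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:center}.
\end{proof}

\noindent The first factor is the isotropy of a presheaf category found in~\cite{HPS21}, and the last corresponds to the limit that appears for presheaves of groups~\cite{ParkerGroups}. The middle factor has no counterpart in those results.

\section{Conclusions and future work}

We have determined the isotropy of every finite higher tensor power of the homotopy coherent theory of monoids, over any $\infty$-topos, and that of iterated loop spaces. In both cases, the part that depends on the algebra is the $(n-1)$-fold delooping of its Picard group. The following problems remain open.

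\begin{enumerate}
\item What is the isotropy of a braided, or $E_n$-monoidal, category with non-invertible arrows? Lemma~\ref{lem:flat} still applies, but Example~\ref{ex:karoubi} shows that the answer must involve the idempotent completion. We do not know whether invertible module categories also contribute.
\item The category of $E_n$-ring spectra has no zero object, so our method does not apply to it directly. It would be interesting to find the analogue there of Bergman's description of inner automorphisms of algebras over a field~\cite{Bergman}.
\item For groups, naturality is unnecessary: an automorphism that extends to every larger group is already inner~\cite{Schupp}, and the same holds for non-trivial endomorphisms~\cite{FF}. Is there a similar strengthening of Theorem~\ref{thm:loops}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK} G. Arone and M. Kankaanrinta. A functorial model for iterated Snaith splitting with applications to calculus of functors. \emph{Fields Inst. Commun.} 19:1--30, 1998.

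\bibitem{Bergman} G. M. Bergman. An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange. \emph{Publ. Mat.} 56:91--126, 2012.

\bibitem{BJ} D. Bourn and G. Janelidze. Protomodularity, descent, and semidirect products. \emph{Theory Appl. Categ.} 4:37--46, 1998.

\bibitem{DS} W. G. Dwyer and M. Szymik. Frobenius and the derived centers of algebraic theories. \emph{Math. Z.} 285:1181--1203, 2017.

\bibitem{EM} S. Eilenberg and J. C. Moore. Homology and fibrations I. \emph{Comment. Math. Helv.} 40:199--236, 1966.

\bibitem{Eldred} R. Eldred. Cosimplicial models for the limit of the Goodwillie tower. \emph{Algebr. Geom. Topol.} 13:1161--1182, 2013.

\bibitem{FF} F. Fournier-Facio. An improved characterisation of inner automorphisms of groups. arXiv:2604.05728, 2026.

\bibitem{GH} D. Gepner and R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.} 279:575--716, 2015.

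\bibitem{GHK} D. Gepner, R. Haugseng and J. Kock. $\infty$-operads as analytic monads. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{GHN} D. Gepner, R. Haugseng and T. Nikolaus. Lax colimits and free fibrations in $\infty$-categories. \emph{Doc. Math.} 22:1225--1266, 2017.

\bibitem{Goo2} T. G. Goodwillie. Calculus II: Analytic functors. \emph{$K$-Theory} 5:295--332, 1992.

\bibitem{Goo3} T. G. Goodwillie. Calculus III: Taylor series. \emph{Geom. Topol.} 7:645--711, 2003.

\bibitem{Haugseng} R. Haugseng. Rectification of enriched $\infty$-categories. \emph{Algebr. Geom. Topol.} 15:1931--1982, 2015.

\bibitem{HK} P. Hofstra and M. Karvonen. Inner autoequivalences in general and those of monoidal categories in particular. \emph{J. Pure Appl. Algebra} 228, 2024.

\bibitem{HPS18} P. Hofstra, J. Parker and P. J. Scott. Isotropy of algebraic theories. \emph{Electron. Notes Theor. Comput. Sci.} 341:201--217, 2018.

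\bibitem{HPS21} P. Hofstra, J. Parker and P. J. Scott. Polymorphic automorphisms and the Picard group. arXiv:2102.11081, 2021.

\bibitem{Hopkins} M. J. Hopkins. Formulations of cocategory and the iterated suspension. \emph{Ast\'erisque} 113--114:212--226, 1984.

\bibitem{Horel} G. Horel. Profinite completion of operads and the Grothendieck--Teichm\"uller group. \emph{Adv. Math.} 321:326--390, 2017.

\bibitem{Johnson} B. Johnson. The derivatives of homotopy theory. \emph{Trans. Amer. Math. Soc.} 347:1295--1321, 1995.

\bibitem{HTT} J. Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{HA} J. Lurie. \emph{Higher Algebra}. Version of September 2017.

\bibitem{ParkerTopos} J. Parker. Covariant isotropy of Grothendieck toposes. Preprint, 2021.

\bibitem{ParkerGroups} J. Parker. Inner automorphisms of presheaves of groups. \emph{Appl. Categ. Structures} 31, 2023.

\bibitem{Schupp} P. E. Schupp. A characterization of inner automorphisms. \emph{Proc. Amer. Math. Soc.} 101:226--228, 1987.

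\end{thebibliography}

\end{document}
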